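\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbB}{\mathbb{B}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbM}{\mathbb{M}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbU}{\mathbb{U}}
\newcommand{\bS}{\boldsymbol{\Sigma}}
\newcommand{\bT}{\boldsymbol{\Theta}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
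\newcommand{\coev}{\mathrm{coev}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Hm}{\mathrm{H}'_{\calC}}
\newcommand{\V}{\mathrm{V}_{\calC}}
\newcommand{\Vp}{\mathrm{V}'_{\calC}}
\newcommand{\Cob}{\mathrm{Cob}_{\calC}}
\newcommand{\adCob}{\check{\mathrm{C}}\mathrm{ob}_{\calC}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title[Renormalized Hennings TQFTs from a cylinder formula]
{Renormalized Hennings TQFTs\\ from coinvariants and a cylinder formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
De Renzi, Geer and Patureau-Mirand renormalized the Hennings invariant of a
finite-dimensional non-degenerate unimodular ribbon Hopf algebra, and extended
it to a $2+1$-TQFT when the algebra is factorizable. We give a short
self-contained proof of their theorem. The renormalization is obtained by
dividing by the cointegral, and needs no modified trace. Monoidality and the
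state spaces are both derived from one formula, which writes the cylinder over
a connected surface as a finite sum of pairs of handlebodies.
\end{abstract}

\maketitle

\section{Introduction}

A $2+1$-TQFT, in the sense of Atiyah \cite{A88}, is a symmetric monoidal
functor from a category of 3-dimensional cobordisms to vector spaces. The
invariants of Reshetikhin and Turaev extend to such functors \cite{RT91,T94},
but they are built from semisimple categories. Hennings \cite{H96}, see also
\cite{KR95}, defined 3-manifold invariants directly from a ribbon Hopf algebra
$H$. When $H$ is not semisimple his invariant vanishes on $S^1\times S^2$, and
the related functors of Lyubashenko and Kerler \cite{L95,KL01} are not monoidal
for disjoint union.

Building on \cite{BBG18}, De Renzi, Geer and Patureau-Mirand \cite{DGP18}
restored monoidality by requiring closed manifolds to contain a graph with an
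edge colored by a projective module. Their theorem has two parts, which we
prove in Sections \ref{S:inv} and \ref{S:TQFT} respectively. Let $\calC$ be the
category of finite-dimensional modules over a finite-dimensional ribbon Hopf
algebra $H$.
\begin{enumerate}
\item If $H$ is unimodular and non-degenerate, then the surgery formula
\[
 \Hm(M,T)=\calD^{-1-\ell}\delta^{-\sigma(L)}F'_\lambda(L\cup T)
\]
defines an invariant of closed 3-manifolds $M$ containing an admissible
bichrome graph $T$ (Theorem \ref{T:inv}).
\item If $H$ is factorizable, then the universal construction of
\cite{BHMV95} turns $\Hm$ into symmetric monoidal functors $\V$ and $\Vp$ on
admissible cobordisms (Theorem \ref{T:mon}). For a connected surface $\bS$ of
genus $g$, whose marked points have colors with tensor product $V$,
\[
 \V(\bS)^*\cong\Vp(\bS)\cong\Hom_\calC((X^*)^{\otimes g}\otimes V,\one),
\]
where $X^*$ is the coadjoint module (Theorem \ref{T:states}).
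\end{enumerate}
These are Theorems 2.9 and 3.15 and Corollary 3.21 of \cite{DGP18}. We keep
the same hypotheses, the same graphs and cobordisms, and an arbitrary ground
field.

The proof in \cite{DGP18} starts from the existence theorem for modified
traces \cite{BBG21}. It obtains monoidality from three surgery axioms, an
operation turning red edges blue, and spanning results for graphs in a fixed
cobordism. It then computes the state spaces by comparing two algebraic models
with graphs in the two halves of a Heegaard splitting. The treatment in
\cite{DGGPR22} streamlines the evaluation of graphs by means of coends, and
otherwise follows a similar plan. It covers all finite modular categories over
an algebraically closed field, which we do not attempt here. Other approaches
place the theory inside a larger one: a 4-dimensional skein TQFT
\cite{CGHP26,H25}, or an extended TQFT \cite{D26}.

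Our proof rests on two observations. The first is that the cointegral $\Lambda$
maps the coinvariants $P_H$ of a projective module bijectively onto its
invariants. An admissible graph with outputs $W$ can therefore be evaluated and
then \emph{divided by $\Lambda$}, with a result in $W_H$. For closed graphs this
is $F'_\lambda$. For open graphs it tells us how to cut a manifold along a
sphere.

The second is that the cylinder over a surface of genus $g$ is obtained by
surgery on $g$ knots in the double of a compression body. Each knot meets the
middle sphere of the double twice, and can be pinched there into two circles
joined by one $X^*$-colored edge. Cutting along the sphere then gives the
\emph{cylinder formula}
\[
 \id_{\bS}\approx c\sum_i\bbU_{w_i}\circ\bbU'_{f_i}.
\]
Here $c$ is a non-zero scalar, $\bbU_{w_i}$ and $\bbU'_{f_i}$ are decorated
handlebodies indexed by dual bases of $((X^*)^{\otimes g}\otimes V)_H$ and its
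dual, and $\approx$ means equality inside every admissible closed manifold.
Monoidality is a formal consequence. The formula also shows that the
$\bbU_{w_i}$ span the state space, and evaluating one Hopf link shows that they
are independent. No skein module is needed, and no red edge is turned blue.

Several ingredients are borrowed. Beads come from \cite{H96,KR95}, and the
factorization through $X^*$ from \cite{L95}. Checking only Fenn--Rourke moves is
the method of \cite{RT91}, and opening two edges at once is the argument of
\cite{GPT09}. That modified traces encode a duality between $\Hom(\one,P)$ and
$\Hom(P,\one)$ is known from \cite{GKP22,SS21,SW21}; division by $\Lambda$ is an
elementary form of it. Lemmas \ref{L:meridian}, \ref{L:surgery} and
\ref{L:sphere} are versions of the cutting property and of the surgery axioms of
\cite{DGP18}, and the last of them is close to the cutting morphism of
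\cite{CGPT20,CGHP26}. The two coupons used for pinching, and the idea of testing
with a Hopf link, are also found in \cite[Section 3.1]{DGP18}. Resolving a
cylinder into handlebodies is familiar in the semisimple theory
\cite{T94,BHMV95}. Our contribution is the coinvariant-valued evaluation and the
direct derivation of the cylinder formula, which replace most of the original
argument.

We quote only standard facts on finite-dimensional Hopf algebras, the
Reshetikhin--Turaev functor, the surgery calculus, and the definition of the
cobordism category by Maslov indices. No result of \cite{DGP18} is used.
Section \ref{S:rel} checks that our definitions agree with the original ones.

\section{3-Manifold invariants from coinvariants}\label{S:inv}

In this section we construct $\Hm$. Manifolds are compact and oriented,
diffeomorphisms preserve orientations, and links are framed.

\subsection{Integrals and coinvariants}

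Let $H$ be a finite-dimensional ribbon Hopf algebra over a field $\kk$, with
R-matrix $R$, ribbon element $v$ and pivotal element $\kappa$. Set $Q=R_{21}R$,
so that
\begin{equation}\label{E:ribbon}
 S^2(x)=\kappa x\kappa^{-1},\qquad
 \Delta(v^{-1})=(v^{-1}\otimes v^{-1})Q .
\end{equation}
Fix a right integral $\lambda\in H^*$ and a left cointegral $\Lambda\in H$:
\[
 \lambda(x_{(1)})x_{(2)}=\lambda(x)1,\qquad
 x\Lambda=\epsilon(x)\Lambda,\qquad \lambda(\Lambda)=1 .
\]
We assume that $H$ is \emph{unimodular}, that is,
$\Lambda x=\epsilon(x)\Lambda$ as well. Then every left cointegral is a multiple
of $\Lambda$, the form $(x,y)\mapsto\lambda(xy)$ is non-degenerate, and
$\lambda(xy)=\lambda(S^2(y)x)$, see \cite[Chapter 10]{R12}. Hence
$\tau(x):=\lambda(\kappa x)$ satisfies
\begin{equation}\label{E:tau}
 \tau(xy)=\tau(yx),\qquad \tau(x\kappa^{-1})=\lambda(x).
\end{equation}
Put $\Delta_\pm=\lambda(v^{\mp1})$. We call $H$ \emph{non-degenerate} if
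$\Delta_+\Delta_-\neq0$.

In the ribbon category $\calC$ of finite-dimensional left $H$-modules, the double
braiding $c^2$ acts by $Q$ and the twist by $v^{-1}$. The maps
$\ev_V:V^*\otimes V\to\one$ and $\coev_V:\one\to V\otimes V^*$ are those of
vector spaces. The other two duality maps are
$\ev'_V(x\otimes f)=f(\kappa x)$ and
$\coev'_V(1)=\sum_a x^a\otimes\kappa^{-1}x_a$, for dual bases $x_a,x^a$. The
regular module is denoted by $H$, and left multiplication by $x$ is denoted by
$L_x$. The tensor product of a projective module with any module is projective.

The \emph{coadjoint module} $X^*$ is the space $H^*$ with the action
$(h\varphi)(y)=\varphi(S(h_{(1)})yh_{(2)})$. It is a quotient of the tensor
product of the regular module with its dual, through the $H$-linear surjection
\[
 \iota:H^*\otimes H\to X^*,\qquad \iota(f\otimes x)(y)=f(yx).
\]
The vector $\lambda\in X^*$ is invariant, since
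\[
 \lambda(S(h_{(1)})yh_{(2)})=\lambda(S^2(h_{(2)})S(h_{(1)})y)
 =\epsilon(h)\lambda(y).
\]

For a module $W$, let $W^H$ be its space of invariants and
$W_H=W/(\ker\epsilon)W$ its space of coinvariants. Thus
$(W_H)^*=\Hom_\calC(W,\one)$. By unimodularity, the action of $\Lambda$ induces
a natural map $W_H\to W^H$.

\begin{lemma}\label{L:norm}
If $P$ is projective, then $\Lambda:P_H\to P^H$ is bijective.
\end{lemma}

\begin{proof}
For $P=H$ the source is spanned by $[1]$ and the target by $\Lambda$. The
statement passes to direct sums and direct summands.
\end{proof}

\subsection{Evaluation of bichrome graphs}

A \emph{bichrome graph} \cite{DGP18} is a $\calC$-colored ribbon graph whose
edges are red or blue, subject to the following rules. Red edges are colored by
$H$. For each coupon there is a $k\geq0$ such that its red legs are its first
$k$ inputs and its first $k$ outputs, all directed upwards. Its color is a
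morphism of $\calC$ which is a sum of maps
$L_{x_1}\otimes\dots\otimes L_{x_k}\otimes f$, with $f$ merely linear. Boundary
vertices are blue, except in pieces that we use to assemble larger graphs.
Joining the $j$-th red input of each coupon to its $j$-th red output organizes
the red edges into closed \emph{cycles}.

The Reshetikhin--Turaev functor \cite[Theorem I.2.5]{T94} assigns a morphism of
$\calC$ to each crossing, twist, cup, cap and coupon of a diagram. The resulting
composite is unchanged by the local moves that generate isotopy. Each of these
elementary morphisms is a sum of terms in which every red strand carries a map
$L_x$, transposed if the strand points downwards. We call $x$ a \emph{bead}. So
the Reshetikhin--Turaev value of a graph $T$ with $k$ cycles has the form
$\sum\tr(L_{x_1})\cdots\tr(L_{x_k})f$. Here $f$ is the contribution of the blue
part, and $x_j$ is the product of the beads met along the $j$-th cycle from a
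base point, later beads being written on the left. Define
\[
 F_\lambda(T)=\sum\tau(x_1)\cdots\tau(x_k)\,f .
\]

\begin{proposition}\label{P:F}
The map $F_\lambda(T)$ is $H$-linear and depends only on the isotopy class of
$T$. It respects compositions and tensor products of graphs.
\end{proposition}

\begin{proof}
By \eqref{E:tau} the base points do not matter. Let $\pi:H\to H$ be the linear
map $h\mapsto\tau(h)1$. Since $\tau(x)=\tr(\pi L_x)$, we get $F_\lambda(T)$ by
inserting $\pi$, or its transpose, at each base point and then composing as
usual. For any given local move we can put the base points elsewhere, so
$F_\lambda(T)$ is an isotopy invariant. The last assertion is clear.

For $H$-linearity, pull one cup of each cycle down to the bottom left, so that
$T=T_0\circ((\coev'_H)^{\otimes k}\otimes\id_V)$. The Reshetikhin--Turaev value
of $T_0$ is $H$-linear and has the form
\[
 (f_1\otimes h_1)\otimes\dots\otimes(f_k\otimes h_k)\otimes x\longmapsto
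 \sum f_1(y_1h_1)\cdots f_k(y_kh_k)f(x).
\]
It therefore factors through $\iota^{\otimes k}\otimes\id_V$, and induces an
$H$-linear map $G$ on $(X^*)^{\otimes k}\otimes V$. The $j$-th cycle of $T$
contributes $\tau(y_j\kappa^{-1})=\lambda(y_j)$. Thus
$F_\lambda(T)(x)=G(\lambda^{\otimes k}\otimes x)$, which is $H$-linear in $x$
because $\lambda$ is invariant.
\end{proof}

Let $O$ be an $n$-framed red unknot without coupons, whose spanning disc is
crossed by a bundle of red or blue strands. We can draw $O$ as the closure on
the left of a red strand which makes a double braiding $c^{\pm2}$ with the
bundle. Whatever the orientation of $O$, both signs can be realized, because we
can turn a neighborhood of the disc upside down. Put the base points of the
other cycles away from the disc. By \eqref{E:tau}, the effect of $O$ on
$F_\lambda$ is then to act on the tensor product of the colors of the bundle by
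\begin{equation}\label{E:circle}
 z_n^{\pm}=(\lambda\otimes\id)\big((v^{-n}\otimes1)Q^{\pm1}\big).
\end{equation}

\subsection{Renormalization}

A bichrome graph is \emph{admissible} if one of its blue edges has a projective
color. Let $T$ be an admissible graph with no inputs, and let $W$ be the tensor
product of the colors of its outputs, dualized for downward strands. Drag a
projective blue edge, of color $P$, to the top left along a framed arc, and cut
it there. This gives an \emph{opening} of $T$, that is, a graph $\tilde T$ with
$(\ev_P\otimes\id)\circ\tilde T=T$. The vector $F_\lambda(\tilde T)$ is
invariant in the projective module $P^*\otimes P\otimes W$. By Lemma
\ref{L:norm} it equals $\Lambda p$ for a vector $p$ whose class in the
coinvariants is unique. Define
\[
 F'_\lambda(T)=[(\ev_P\otimes\id_W)(p)]\in W_H .
\]
If $T$ is closed, then $F'_\lambda(T)\in\one_H=\kk$.

\begin{proposition}\label{P:Fprime}
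The class $F'_\lambda(T)$ depends only on the isotopy class of $T$. For every
bichrome graph $T'$ that can be composed with $T$,
\begin{equation}\label{E:Fprime}
 \Lambda F'_\lambda(T)=F_\lambda(T),\qquad
 F'_\lambda(T'\circ T)=F_\lambda(T')\big(F'_\lambda(T)\big).
\end{equation}
\end{proposition}

\begin{proof}
Consider two openings, with colors $P$ and $P'$. After a small perturbation
their arcs are disjoint, so we can perform both at once. Write the value of the
resulting graph as $\Lambda p$, with
$p\in P^*\otimes P\otimes P'^*\otimes P'\otimes W$. Since $H$-linear maps commute
with $\Lambda$, the first opening has value
$\Lambda(\id\otimes\ev_{P'}\otimes\id)(p)$. It therefore yields the class of
$(\ev_P\otimes\ev_{P'}\otimes\id)(p)$, and for the same reason so does the
second.

The first equality in \eqref{E:Fprime} follows from the definition. The second
holds because $(\id\otimes T')\circ\tilde T$ is an opening of $T'\circ T$.
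\end{proof}

\begin{remark}\label{R:local}
Suppose that a modification of graphs inside a ball gives a linear relation for
$F_\lambda$, and that some projective blue edge has a point outside the ball.
We can open this edge along an arc which avoids the ball and apply the relation
to the openings. So the same relation holds for $F'_\lambda$.
\end{remark}

Now let $H$ be non-degenerate. As in \cite{DGP18}, fix $\calD\in\kk$ with
$\calD^2=\Delta_+\Delta_-$, and put $\delta=\Delta_+/\calD=\calD/\Delta_-$.

\begin{theorem}\label{T:inv}
Let $T$ be an admissible bichrome graph in a closed connected 3-manifold $M$.
Present $M$ by surgery on a link $L\subset S^3$ with $\ell$ components and
signature $\sigma(L)$. Move $T$ into the exterior of $L$, orient $L$, and make it
red. Then
\[
 \Hm(M,T):=\calD^{-1-\ell}\delta^{-\sigma(L)}F'_\lambda(L\cup T)
\]
is an invariant of the diffeomorphism class of $(M,T)$.
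\end{theorem}

\subsection{Invariance under surgery moves}

We use Kirby's theorem \cite{K78} in the form of Fenn and Rourke \cite{FR79},
for manifolds containing a ribbon graph \cite{RT91}, \cite[Section II.3]{T94}.
It says that two presentations $L\cup T$ give diffeomorphic pairs if and only if
they are related by isotopies, blow-downs and their inverses, the blow-ups. A
\emph{blow-down} deletes a $\pm1$-framed unknotted component of $L$, and gives a
full twist of the opposite sign to the possibly empty bundle of strands crossing
its spanning disc.

\begin{proof}[Proof of Theorem \ref{T:inv}]
By \eqref{E:ribbon} and the defining property of $\lambda$,
\begin{equation}\label{E:FR}
 z_1^+=(\lambda\otimes\id)\big(\Delta(v^{-1})\big)v=\Delta_+v,\qquad
 z_{-1}^-=(\lambda\otimes\id)\big(\Delta(v)\big)v^{-1}=\Delta_-v^{-1}.
\end{equation}
The element $v^{\pm1}$ acts on a bundle as a full twist of sign $\mp$. So
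blowing down a $\pm1$-framed unknot, with either orientation, divides
$F_\lambda$ by $\Delta_\pm$. By Remark \ref{R:local} the same holds for
$F'_\lambda$. The move lowers $\ell$ by $1$ and $\sigma(L)$ by $\pm1$, and
$\calD\delta^{\pm1}=\Delta_\pm$. Hence it preserves $\Hm$.

It remains to reverse the orientation of a component $K$ of $L$. Blow-ups can
change the self-crossings and the framing of $K$. Use them to make $K$ a
$+1$-framed unknot, and then blow $K$ down. These moves preserve $\Hm$ for both
orientations of $K$, and lead to the same oriented graph.
\end{proof}

\section{2+1-TQFTs from a cylinder formula}\label{S:TQFT}

In this section $H$ is \emph{factorizable}, meaning that the Drinfeld map
\[
 \psi:H^*\to H,\qquad \psi(f)=(f\otimes\id)(Q)
\]
is bijective. Such a Hopf algebra is unimodular \cite{R12}, and the first lemma
below shows that it is non-degenerate. We prove three identities for graphs,
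deduce the cylinder formula, and draw its two consequences.

\subsection{Meridians, pinching and a Hopf link}

The first identity evaluates a $0$-framed red meridian. It is classical, and the
argument is based on Drinfeld's proof \cite{D90} of the multiplicativity of
$\psi$.

\begin{lemma}\label{L:meridian}
We have $z_0^+=\Delta_+\Delta_-\Lambda$ and $\Delta_+\Delta_-\neq0$.
\end{lemma}

\begin{proof}
The element $z=z_0^+=\psi(\lambda)$ is non-zero. It is central, because $L_z$ is
$H$-linear by Proposition \ref{P:F}. The axioms of an R-matrix give
$(\Delta\otimes\id)(Q)=R_{32}Q_{13}R_{23}$. Applying $\lambda$ to the first
factor, we get $1\otimes z=Q(1\otimes z)$. Hence
$\psi(f)z=f(1)z=\epsilon(\psi(f))z$ for all $f\in H^*$. Since $\psi$ is onto,
$z$ is a left cointegral, so $z=\zeta\Lambda$ with $\zeta\neq0$.

Now evaluate a positive red Hopf link with framings $0$ and $1$. Applying
\eqref{E:circle} to the first component gives
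$\lambda(v^{-1}\zeta\Lambda)=\zeta$. Applying it to the second gives
$\lambda(\Delta_+v)=\Delta_+\Delta_-$, by \eqref{E:FR}.
\end{proof}

For $\varphi\in X^*$, let $\hat\varphi\in H$ be the unique element such that
$\lambda(y\hat\varphi)=\varphi(y)$ for all $y\in H$. With $e_a,e^a$ dual bases of
$H$ and $H^*$, define
\begin{align*}
 \alpha&:H\to H\otimes X^*, & \alpha(x)&=\textstyle\sum_a e_ax\otimes e^a,\\
 \beta&:H\otimes X^*\to H, & \beta(x\otimes\varphi)&=\hat\varphi x .
\end{align*}
The map $\alpha=(\id\otimes\iota)(\coev_H\otimes\id)$ is $H$-linear. So is
$\beta$, because for all $h,y\in H$
\begin{align*}
 \lambda\big(y\,\widehat{h_{(2)}\varphi}\,h_{(1)}\big)
 &=(h_{(2)}\varphi)\big(S^2(h_{(1)})y\big)
 =\varphi\big(S(h_{(2)})S^2(h_{(1)})yh_{(3)}\big)\\
 &=\varphi(yh)=\lambda(yh\hat\varphi).
\end{align*}
Both maps act on $H$ by left multiplications, so they can color coupons with one
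red input and one red output. Consider the planar graphs
\[
 T_\alpha=(\ev_H\otimes\id_{X^*})\circ(\id_{H^*}\otimes\alpha),\qquad
 T_\beta=(\id_{H^*}\otimes\beta)\circ(\coev'_H\otimes\id_{X^*}),
\]
in which the $H$-colored edges are red. The first is a red cap with a blue output
leg, and the second is a red cup with a blue input leg. To \emph{pinch} two
adjacent red strands, the left one pointing down and the right one up, is to
replace them by $T_\beta\circ T_\alpha$.

\begin{lemma}\label{L:pinch}
Pinching two strands of the same cycle does not change $F_\lambda$.
\end{lemma}

\begin{proof}
The rest of the cycle consists of an arc joining the lower ends of the two
strands and an arc joining their upper ends. Let $x$ and $y$ be the products of
the beads along these arcs, so that the cycle contributes $\tau(yx)$. After
pinching there are two cycles, and they contribute
\[
 \sum_a\tau(e_ax)\,\tau\big(y\,\widehat{e^a}\,\kappa^{-1}\big)
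 =\sum_a\tau(e_ax)\,e^a(y)=\tau(yx).\qedhere
\]
\end{proof}

Finally, consider a red Hopf link with a blue input leg on its first component
and a blue output leg on its second:
\[
 \Omega=(\ev_H\otimes T_\alpha)\circ(\id_{H^*}\otimes c^2\otimes\id_H)
 \circ(T_\beta\otimes\coev'_H).
\]

\begin{lemma}\label{L:Hopf}
The map $F_\lambda(\Omega):X^*\to X^*$ is invertible.
\end{lemma}

\begin{proof}
Write $Q=\sum Q'\otimes Q''$. On the input $\varphi$, the first cycle contributes
$\tau(Q'\hat\varphi\kappa^{-1})=\varphi(Q')$, and the second contributes
$\sum_a\tau(e_a\kappa^{-1}S(Q''))e^a$. So the image of $\varphi$ is the form
$y\mapsto\tau\big(y\kappa^{-1}S(\psi(\varphi))\big)$. The maps $\psi$ and $S$ are
bijective, and the form $(y,x)\mapsto\tau(yx)$ is non-degenerate.
\end{proof}

\subsection{Admissible cobordisms and their state spaces}

We recall the category $\Cob$ of \cite{DGP18}. An object $\bS=(\Sigma,\Pi,\calL)$
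consists of a closed surface, a finite set of signed, framed, $\calC$-colored
blue points on it, and a Lagrangian subspace of $H_1(\Sigma;\R)$. A morphism
$\bbM=(M,T,n)$ consists of a cobordism and a bichrome graph in it ending on the
blue points, both up to diffeomorphism, and an integer $n$ called the
\emph{defect}. The tensor product is disjoint union, with defects added.
Composition is gluing, and the defect of a composite $\bS\to\bS'\to\bS''$ is
\[
 n+n'-\mu(M_*\calL,\calL',M'^*\calL'').
\]
Here $M_*\calL$ and $M'^*\calL''$ consist of the classes in $H_1(\Sigma';\R)$
that are homologous to a class of $\calL$ in $M$, respectively of $\calL''$ in
$M'$. The Maslov index $\mu(\calL_1,\calL_2,\calL_3)$ is the signature of the
form $(a_1+a_2,b)\mapsto a_2\cdot b$ on $(\calL_1+\calL_2)\cap\calL_3$, where
$a_i\in\calL_i$ and the dot is the intersection form. It vanishes when two of its
arguments agree. Outgoing boundaries are oriented with the outward normal first.
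These rules define a symmetric monoidal category, see \cite[Chapter IV]{T94}.

A morphism is \emph{admissible} if every component of $M$ that misses the
incoming boundary contains a projective blue edge. Admissible morphisms form a
symmetric monoidal subcategory $\adCob$. For a closed one, with components
$(M_j,T_j)$, put $\Hm(\bbM)=\delta^n\prod_j\Hm(M_j,T_j)$.

The vector spaces freely generated by the admissible morphisms
$\bbM':\bS\to\varnothing$ and $\bbM:\varnothing\to\bS$ are paired by
$\langle\bbM',\bbM\rangle=\Hm(\bbM'\circ\bbM)$. Their quotients by the radicals of
this pairing are $\Vp(\bS)$ and $\V(\bS)$ respectively. Composition makes $\V$ a
covariant functor on $\adCob$, and $\Vp$ a contravariant one.

Let $Y$ and $Z$ be linear combinations of admissible morphisms $\bS\to\bS'$. We
write $Y\approx Z$ if
\[
 \Hm\big(\bbM'\circ(Y\otimes\id_{\bS''})\circ\bbM\big)
 =\Hm\big(\bbM'\circ(Z\otimes\id_{\bS''})\circ\bbM\big)
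\]
for every \emph{context}, that is, for every object $\bS''$ and all admissible
$\bbM:\varnothing\to\bS\otimes\bS''$ and $\bbM':\bS'\otimes\bS''\to\varnothing$.
This relation is preserved by composition with admissible morphisms, and it
implies $\V(Y\otimes\id)=\V(Z\otimes\id)$.

\subsection{The cylinder formula}

We need to know how surgery on a knot and cutting along a sphere affect $\Hm$.

\begin{lemma}\label{L:surgery}
Let $K$ be a red knot without coupons in an admissible morphism $\bbM_0$, and let
$\bbM_1$ be obtained by surgery on $K$, with any defect. Then
$\bbM_0\approx c\,\bbM_1$ for some $c\in\kk^\times$.
\end{lemma}

\begin{proof}
The same red link computes both sides. The only issue is that the power of
$\delta$ relating them must not depend on the context, and this is a case of
Wall's non-additivity formula \cite{W69}, which we check directly.

Let $\bT$ be the boundary of a tubular neighborhood of $K$. Let $m$ be its
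meridian and $l$ its framing longitude, so that $m\cdot l=1$, and give $\bT$ the
Lagrangian $\R l$. Let $\bbT_0,\bbT_1:\varnothing\to\bT$ be the solid tori of
defect $0$ with meridians $m$ and $l$, the first containing $K$ and the second
empty. Up to a fixed change of defect,
$\bbM_j=\bbE\circ(\id\otimes\bbT_j)$ in $\Cob$, where $\bbE$ is the exterior of
$K$. Any context therefore turns $\bbM_j$ into $\bbN\circ\bbT_j$, with the same
$\bbN:\bT\to\varnothing$ for $j=0,1$. It suffices to prove
$\Hm(\bbN\circ\bbT_0)=\calD\,\Hm(\bbN\circ\bbT_1)$, and we may assume that $\bbN$
is connected.

If a link $L$ presents $\bbN\circ\bbT_0$, then $L\cup K$ presents
$\bbN\circ\bbT_1$, and the two invariants involve the same value of
$F'_\lambda$. Let $n$ be the defect of $\bbN$, and let $\calN$ be the kernel of
$H_1(\bT;\R)\to H_1(\bbN;\R)$, which is a line. The defects of the two closed
morphisms are $n-\mu(\R m,\R l,\calN)$ and $n$. So we must show that
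\[
 \sigma(L\cup K)-\sigma(L)=\mu(\R m,\R l,\calN).
\]
Let $\left(\begin{smallmatrix}A&b\\ b^t&d\end{smallmatrix}\right)$ be the linking
matrix of $L\cup K$. The space $H_1(\bbN;\R)$ is generated by $m$ and the
meridians $m_j$ of $L$, with relations $\sum_kA_{jk}m_k+b_jm=0$, and in it
$l=\sum_jb_jm_j+dm$. If $b=Ax$ for a real vector $x$, put $t=d-x^tb$. Then
$\calN=\R(l-tm)$, and both sides equal the sign of $t$. Otherwise some
$y\in\ker A$ has $y^tb\neq0$. Then $\calN=\R m$, and both sides vanish.
\end{proof}

Let $\bbS$ be the boundary of a standard ball with a row of blue points on top,
and let $W$ be the tensor product of their colors, dualized for negative points.
For $w\in W$, let $B_w$ be the blue graph made of a coupon $\Lambda:\one\to H$
followed by a coupon $H\to W$, $h\mapsto hw$. The first coupon alone has
$F'_\lambda=[1]\in H_H$, by \eqref{E:Fprime} and Lemma \ref{L:norm}. Therefore
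\begin{equation}\label{E:ball}
 F_\lambda(B_w)=\Lambda w,\qquad F'_\lambda(B_w)=[w].
\end{equation}
Let $\bbB_w:\varnothing\to\bbS$ be the ball containing $B_w$. For
$f\in\Hom_\calC(W,\one)$, let $\bbB'_f:\bbS\to\varnothing$ be the complementary
ball in $S^3$, containing one coupon colored by $f$. With defect $0$, both are
admissible morphisms. Choose vectors $w_i\in W$ whose classes form a basis of
$W_H$, and let $f_i\in\Hom_\calC(W,\one)$ be the dual basis.

\begin{lemma}\label{L:sphere}
We have $\id_{\bbS}\approx\calD\sum_i\bbB_{w_i}\circ\bbB'_{f_i}$.
\end{lemma}

\begin{proof}
Fix a context $(\bbM,\bbM')$. Capping off a boundary sphere does not change first
homology, so all the closed morphisms to be compared have the same defect. We
only need to consider the component $N$ of $\bbM'\circ\bbM$ that contains the
sphere. The component of $\bbM$ adjacent to the sphere contains a projective blue
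edge.

Suppose that the sphere separates $N$. Present its two sides by surgery
separately. Including the surgery links, we get a graph $T_+\circ T_-$ in $S^3$,
in which the incoming part $T_-$ is admissible. By \eqref{E:Fprime} and
\eqref{E:ball},
\[
 F'_\lambda(T_+\circ T_-)
 =\sum_if_i\big(F'_\lambda(T_-)\big)\,F_\lambda(T_+)(w_i)
 =\sum_iF'_\lambda(f_i\circ T_-)\,F'_\lambda(T_+\circ B_{w_i}).
\]
The numbers $\ell$ and $\sigma$ are additive. The cut manifold has one more
component, hence one more factor $\calD^{-1}$, and the claim follows.

Suppose that the sphere does not separate. Cutting and capping gives a connected
manifold. Present it by a link $L$, and place the two new balls one above the
other, away from $L$. Then $N$ is presented by $L\cup O$, where $O$ is a
$0$-framed unknot which takes the place of the two balls and encircles the strands
that crossed the sphere. We have $\sigma(L\cup O)=\sigma(L)$. By Lemma
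\ref{L:meridian}, the unknot $O$ acts on $w\in W$ by
\[
 \calD^2\Lambda w=\calD^2\sum_if_i(w)\Lambda w_i
 =\calD^2\sum_iF_\lambda(B_{w_i}\circ f_i)(w).
\]
Remark \ref{R:local} transfers this relation to $F'_\lambda$. The extra surgery
component gives a factor $\calD^{-1}$, and the claim follows again.
\end{proof}

Now let $\bS=(\Sigma,\Pi,\calL)$ be connected of genus $g$. Order $\Pi$, and let
$V$ be the tensor product of its colors, dualized for negative points. We apply
the above to the sphere $\bbS$ carrying $g$ positive points colored by $X^*$,
followed by the points of $\Pi$. Thus
\[
 W=(X^*)^{\otimes g}\otimes V .
\]

Take a ball $B\subset\R^3$, and attach to its top a row of $g$ red caps $\ev_H$
followed by vertical blue strands colored like $\Pi$. Let $U$ be a thin regular
neighborhood of the union of $B$ and the caps. It is a handlebody of genus $g$.
Identify $\partial U$ with $\Sigma$ so that the blue strands leave $U$ through
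$\Pi$. Then $C=U\smallsetminus\operatorname{int}B$, with the caps and strands it
contains, is a cobordism from $\partial B$ to $\Sigma$. Let $\overline C$ be its
mirror image, going from $\Sigma$ to $\partial B$, with edges directed so as to
continue those of $C$. Drawing $T_\alpha$ and $T_\beta$ in collars of
$\partial B$, we get morphisms of defect $0$
\[
 \bbA=C\circ(T_\beta^{\otimes g}\otimes\id):\bbS\to\bS,\qquad
 \bbA'=(T_\alpha^{\otimes g}\otimes\id)\circ\overline C:\bS\to\bbS .
\]
They are admissible, being connected with non-empty incoming boundary. Define the
decorated handlebodies
\[
 \bbU_w=\bbA\circ\bbB_w:\varnothing\to\bS,\qquad
 \bbU'_f=\bbB'_f\circ\bbA':\bS\to\varnothing .
\]

\begin{proposition}[Cylinder formula]\label{P:cyl}
There is a $c\in\kk^\times$ such that
\[
 \id_{\bS}\approx c\sum_i\bbU_{w_i}\circ\bbU'_{f_i}.
\]
\end{proposition}

\begin{proof}
In the double $C\circ\overline C:\bS\to\bS$, the caps and their mirror images form
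$g$ red knots. We claim that surgery on them gives the cylinder. Removing tubular
neighborhoods of the caps from $C$ leaves a collar $\Sigma\times[0,1]$ in which
the blue strands are vertical, and the boundaries of these tubes are $g$ annuli
in $\Sigma\times\{0\}$. So the exterior of the knots consists of two collars glued
along the complement of the annuli. This is $\Sigma\times[-1,1]$ with $g$ solid
tori removed. The meridian of such a torus is the double of an arc crossing its
annulus, so it is the framing longitude of the corresponding knot. This proves
the claim.

By Lemma \ref{L:surgery}, $\id_{\bS}$ is equivalent to a non-zero multiple of
$C\circ\overline C$. Each red knot meets $\partial B$ in two adjacent strands, and
pinching all these pairs gives $\bbA\circ\bbA'$. In any context we can choose a
surgery link which avoids the small balls where this happens. Hence
$C\circ\overline C\approx\bbA\circ\bbA'$, by Lemma \ref{L:pinch} and Remark
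\ref{R:local}. Now apply Lemma \ref{L:sphere} between $\bbA'$ and $\bbA$.
\end{proof}

\subsection{Monoidality}

\begin{theorem}\label{T:mon}
The spaces $\V(\bS)$ are finite-dimensional, $\V(\varnothing)=\kk$, and the maps
\[
 \chi:\V(\bS)\otimes\V(\bS')\to\V(\bS\otimes\bS'),\qquad
 [\bbM]\otimes[\bbM']\mapsto[\bbM\otimes\bbM']
\]
are isomorphisms. They make $\V$, and dually $\Vp$, into symmetric monoidal
functors.
\end{theorem}

\begin{proof}
Since $\Hm$ is multiplicative, a closed morphism $\bbM$ has class
$\Hm(\bbM)[\id_\varnothing]$, and $[\id_\varnothing]\neq0$. The map $\chi$ is
well defined, since pairing $\bbM\otimes\bbM'$ with $\bbM''$ amounts to pairing
$\bbM$ with $\bbM''\circ(\id\otimes\bbM')$, and similarly for the other factor.
It is natural and compatible with associativity, unit and symmetry by
construction. It is injective, because products of covectors separate
$\V(\bS)\otimes\V(\bS')$ and $\Hm$ is multiplicative.

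Let $\bS$ be connected and let $\bbM:\varnothing\to\bS\otimes\bS'$ be admissible.
Proposition \ref{P:cyl} gives
\begin{equation}\label{E:span}
 [\bbM]=c\sum_i\big[\bbU_{w_i}\otimes
 \big((\bbU'_{f_i}\otimes\id_{\bS'})\circ\bbM\big)\big].
\end{equation}
So $\chi$ is onto. Taking $\bS'=\varnothing$, we also see that the
$[\bbU_{w_i}]$ span $\V(\bS)$. Every object is isomorphic to a tensor product of
connected ones, through a cylinder which changes its Lagrangian. The general case
thus follows by induction on the number of components. Finally, the
non-degenerate pairing identifies $\Vp$ with the dual of $\V$.
\end{proof}

\subsection{Computation of the state spaces}

\begin{theorem}\label{T:states}
Let $\bS$ be connected of genus $g$, and let $V$ be the tensor product of the
colors of its points, dualized for negative points. Then $[w]\mapsto[\bbU_w]$ is
an isomorphism
\[
 \big((X^*)^{\otimes g}\otimes V\big)_H\cong\V(\bS).
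\]
Its transpose is an isomorphism
$\Vp(\bS)\cong\Hom_\calC((X^*)^{\otimes g}\otimes V,\one)$, and under these
isomorphisms the pairing of $\Vp(\bS)$ with $\V(\bS)$ is evaluation.
\end{theorem}

\begin{proof}
For $w\in W$ and $f\in\Hom_\calC(W,\one)$, consider the closed graph
\[
 \Gamma=f\circ(\Omega^{\otimes g}\otimes\id_V)\circ B_w\subset S^3 .
\]
In each copy of $\Omega$, draw the first circle as $T_\beta$ followed by a planar
cap, and the second circle as a meridian of this cap. Then $\Gamma$ meets the thin
handlebody $U$ exactly in the graph of $\bbU_w$. The complement of $U$, with the
rest of $\Gamma$, is an admissible morphism $\bbM'_f:\bS\to\varnothing$ which does
not depend on $w$; we give it defect $0$. The defect $n$ of $\bbM'_f\circ\bbU_w$
depends on neither $f$ nor $w$. By \eqref{E:Fprime} and \eqref{E:ball},
\begin{equation}\label{E:test}
 \langle\bbM'_f,\bbU_w\rangle=\calD^{-1}\delta^n
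 f\big((F_\lambda(\Omega)^{\otimes g}\otimes\id_V)(w)\big).
\end{equation}
By Lemma \ref{L:Hopf}, the right-hand side is a non-degenerate pairing of
$\Hom_\calC(W,\one)$ with $W_H$. Hence the vectors $[\bbU_{w_i}]$ are linearly
independent. They span by \eqref{E:span}, so they form a basis of $\V(\bS)$. It
follows that the covectors $[\bbM'_f]$ separate $\V(\bS)$, and then
\eqref{E:test} shows that $[\bbU_w]$ depends linearly on $[w]\in W_H$. The
remaining assertions follow by duality.
\end{proof}

\section{Relation to the original construction}\label{S:rel}

In this section we check that the objects above are those of \cite{DGP18}.
Nothing in the previous sections depends on it.

There, $F_\lambda(T)$ is computed by presenting the red cycles of $T$ as closures
on the left of open strands, and applying $\lambda$ to the product of the beads on
each strand. Each closing cup carries the bead $\kappa^{-1}$, so this agrees with
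our definition by \eqref{E:tau}.

The renormalization in \cite{DGP18} uses the modified trace $\mathrm t$ of
\cite{BBG21}. This is a family of linear forms $\mathrm t_P$ on the endomorphisms
of projective modules, which is cyclic, is compatible with right partial traces,
and satisfies $\mathrm t_H(f)=\lambda(\kappa f(1))$. In particular
$\mathrm t_H(\Lambda\circ\epsilon)=1$.

\begin{proposition}
Let $T=\ev'_P\circ(T_P\otimes\id)\circ\coev_P$ be a closed bichrome graph, where
$P$ is projective and the closing edge is blue. Then
$F'_\lambda(T)=\mathrm t_P(F_\lambda(T_P))$.
\end{proposition}

\begin{proof}
Put $T_1=(T_P\otimes\id)\circ\coev_P$, and let $p\in P\otimes P^*$ represent
$F'_\lambda(T_1)$. By \eqref{E:Fprime} we have $F'_\lambda(T)=\ev'_P(p)$ and
$F_\lambda(T_1)=r\circ\Lambda$, where $r:H\to P\otimes P^*$ sends $h$ to $hp$. The
right partial trace of $F_\lambda(T_1)\circ\ev'_P$ is $F_\lambda(T_P)$. Therefore
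\[
 \mathrm t_P(F_\lambda(T_P))
 =\mathrm t_{P\otimes P^*}(r\circ\Lambda\circ\ev'_P)
 =\mathrm t_H(\Lambda\circ\ev'_P\circ r)
 =\ev'_P(p)\,\mathrm t_H(\Lambda\circ\epsilon)=\ev'_P(p).\qedhere
\]
\end{proof}

So $F'_\lambda$, $\Hm$, $\V$ and $\Vp$ coincide with their namesakes in
\cite{DGP18}. The model for $\Vp(\bS)$ given there is the one in Theorem
\ref{T:states}. The model for $\V(\bS)$ is the quotient of
$\Hom_\calC(H,X^{\otimes g}\otimes V)\cong X^{\otimes g}\otimes V$ by the radical
of its pairing with $\Hom_\calC(W,\one)$, where $X$ is the module whose dual is
$X^*$. That pairing is evaluation after a fixed isomorphism $X\cong X^*$, so the
quotient is $W_H$, and the two descriptions agree together with their pairings.

\begin{thebibliography}{DGGPR22}

\bibitem[A88]{A88} M.~Atiyah, \emph{Topological quantum field theories},
Publ. Math. IH\'ES \textbf{68} (1988), 175--186.

\bibitem[BBG18]{BBG18} A.~Beliakova, C.~Blanchet, N.~Geer, \emph{Logarithmic
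Hennings invariants for restricted quantum $\mathfrak{sl}(2)$}, Algebr. Geom.
Topol. \textbf{18} (2018), 4329--4358.

\bibitem[BBG21]{BBG21} A.~Beliakova, C.~Blanchet, A.~Gainutdinov, \emph{Modified
trace is a symmetrised integral}, Selecta Math. \textbf{27} (2021), no.~31.

\bibitem[BHMV95]{BHMV95} C.~Blanchet, N.~Habegger, G.~Masbaum, P.~Vogel,
\emph{Topological quantum field theories derived from the Kauffman bracket},
Topology \textbf{34} (1995), 883--927.

\bibitem[CGHP26]{CGHP26} F.~Costantino, N.~Geer, B.~Ha\"ioun, B.~Patureau-Mirand,
\emph{Skein $(3+1)$-TQFTs from non-semisimple ribbon categories}, SIGMA
\textbf{22} (2026), 034.

\bibitem[CGPT20]{CGPT20} F.~Costantino, N.~Geer, B.~Patureau-Mirand, V.~Turaev,
\emph{Kuperberg and Turaev--Viro invariants in unimodular categories}, Pacific J.
Math. \textbf{306} (2020), 421--450.

\bibitem[D26]{D26} M.~De Renzi, \emph{On the relation between non-semisimple
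TQFTs}, arXiv:2609.31449.

\bibitem[DGGPR22]{DGGPR22} M.~De Renzi, A.~Gainutdinov, N.~Geer,
B.~Patureau-Mirand, I.~Runkel, \emph{3-Dimensional TQFTs from non-semisimple
modular categories}, Selecta Math. \textbf{28} (2022), no.~42.

\bibitem[DGP18]{DGP18} M.~De Renzi, N.~Geer, B.~Patureau-Mirand,
\emph{Renormalized Hennings invariants and $2+1$-TQFTs}, Comm. Math. Phys.
\textbf{362} (2018), 855--907; arXiv:1707.08044.

\bibitem[D90]{D90} V.~Drinfeld, \emph{On almost cocommutative Hopf algebras},
Leningrad Math. J. \textbf{1} (1990), 321--342.

\bibitem[FR79]{FR79} R.~Fenn, C.~Rourke, \emph{On Kirby's calculus of links},
Topology \textbf{18} (1979), 1--15.

\bibitem[GKP22]{GKP22} N.~Geer, J.~Kujawa, B.~Patureau-Mirand, \emph{M-traces in
(non-unimodular) pivotal categories}, Algebr. Represent. Theory \textbf{25}
(2022), 759--776.

\bibitem[GPT09]{GPT09} N.~Geer, B.~Patureau-Mirand, V.~Turaev, \emph{Modified
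quantum dimensions and re-normalized link invariants}, Compos. Math.
\textbf{145} (2009), 196--212.

\bibitem[H25]{H25} B.~Ha\"ioun, \emph{Non-semisimple WRT at the boundary of
Crane--Yetter}, arXiv:2503.20905.

\bibitem[H96]{H96} M.~Hennings, \emph{Invariants of links and 3-manifolds
obtained from Hopf algebras}, J. London Math. Soc. \textbf{54} (1996), 594--624.

\bibitem[KR95]{KR95} L.~Kauffman, D.~Radford, \emph{Invariants of 3-manifolds
derived from finite-dimensional Hopf algebras}, J. Knot Theory Ramifications
\textbf{4} (1995), 131--162.

\bibitem[KL01]{KL01} T.~Kerler, V.~Lyubashenko, \emph{Non-semisimple topological
quantum field theories for 3-manifolds with corners}, Lecture Notes in Math.
1765, Springer, 2001.

\bibitem[K78]{K78} R.~Kirby, \emph{A calculus for framed links in $S^3$},
Invent. Math. \textbf{45} (1978), 35--56.

\bibitem[L95]{L95} V.~Lyubashenko, \emph{Invariants of 3-manifolds and projective
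representations of mapping class groups via quantum groups at roots of unity},
Comm. Math. Phys. \textbf{172} (1995), 467--516.

\bibitem[R12]{R12} D.~Radford, \emph{Hopf algebras}, Series on Knots and
Everything 49, World Scientific, 2012.

\bibitem[RT91]{RT91} N.~Reshetikhin, V.~Turaev, \emph{Invariants of 3-manifolds
via link polynomials and quantum groups}, Invent. Math. \textbf{103} (1991),
547--597.

\bibitem[SW21]{SW21} C.~Schweigert, L.~Woike, \emph{The trace field theory of a
finite tensor category}, arXiv:2103.15772.

\bibitem[SS21]{SS21} T.~Shibata, K.~Shimizu, \emph{Modified traces and the
Nakayama functor}, arXiv:2103.13702.

\bibitem[T94]{T94} V.~Turaev, \emph{Quantum invariants of knots and
3-manifolds}, de Gruyter Studies in Math. 18, de Gruyter, 1994.

\bibitem[W69]{W69} C.~T.~C.~Wall, \emph{Non-additivity of the signature},
Invent. Math. \textbf{7} (1969), 269--274.

\end{thebibliography}

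\end{document}
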